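\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\alc}{\mathfrak{a}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\lau}[1]{#1(\!(u)\!)}
\newcommand{\pow}[1]{#1[\![u]\!]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
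\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\asc}{up}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\val}{val}

\title[Dimensions and generating series of Kisin varieties]{Dimensions and Generating Series of Kisin Varieties for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the Kisin varieties $X_\mu(A)$ of a fixed \'etale $\varphi$-module $A$ with $G$-structure vary with the cocharacter $\mu$. For a split reductive group $G$ over any field, and for arbitrary $A$, we construct finitely many varieties $Y_\tau$ such that every $X_\mu(A)$ is a disjoint union of products $Y_\tau\times\Aff^d$, indexed by Presburger sets. It follows that non-emptiness is decided by finitely many linear inequalities and congruences, that the exact dimension is piecewise affine on congruence classes, and that the generating series of the classes $[X_\mu(A)]$ is rational, with a denominator independent of $A$. This determines the form of the exact dimension formula, a problem left open by Caruso.
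\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin by fixing notation. Let $k$ be a field, and let $G\supset B\supset T$ be a split connected reductive group over $k$, a Borel subgroup and a split maximal torus. Let $\theta$ be an automorphism of $G$ of finite order preserving $B$ and $T$, and let $b\geq 2$ be an integer. Let $q$ be either $1$ or a power of the characteristic of $k$, when the latter is positive. We write $\varphi$ for the endomorphism of $G(\lau{k})$ obtained by composing $\theta$ with
\begin{equation}\label{eq:phi}
\sum_i a_iu^i\longmapsto \sum_i a_i^{q}u^{bi}.
\end{equation}
Let $LG$ be the loop group and $K=L^+G$ the positive loop group. For $A\in G(\lau{k})$ and a dominant cocharacter $\mu$, the \emph{Kisin variety} is
\[
X_\mu(A)=\{\,gK\in LG/K \;:\; g^{-1}A\varphi(g)\in Ku^\mu K\,\}.
\]

\subsection{Context: The geometry of Kisin varieties}

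\subsubsection{Finite flat models}
Let $F$ be a $p$-adic field with ramification index $e$, and let $\bar\rho$ be a mod $p$ representation of its Galois group. Kisin \cite{Kis09} parametrized the finite flat models of $\bar\rho$ by a projective scheme, and used its geometry to study flat deformation rings and to prove modularity lifting theorems. Up to nilpotents, this scheme is the union of the $X_\mu(A)$ for which the entries of $\mu$ lie in $[0,e]$. Here $G$ is a product of general linear groups permuted cyclically by $\theta$, we have $(b,q)=(p,1)$, and $A$ is the matrix of an \'etale $\varphi$-module attached to $\bar\rho$. Pappas and Rapoport \cite{PR09} gave the group-theoretic definition, and realized these varieties as fibers of the map from Breuil--Kisin modules to \'etale $\varphi$-modules. Their variants remain a basic tool in the study of deformation rings; see for instance \cite{CDM,BLL26}.

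\subsubsection{The dimension problem}
If we allowed $b=1$, with $q>1$, then $X_\mu(A)$ would be an affine Deligne--Lusztig variety, whose dimension is an explicit affine function of $\mu$ \cite{GHKR06,Vie06}. Much less is known for $b\geq2$. For $\GL_2$, dimensions and point counts were computed by Hellmann \cite{Hel09} and Imai \cite{Ima1,Ima2}, and congruence conditions on $\mu$ already appear there.

In higher rank, Caruso \cite{Car17} studied $G=\GL_r$ and $A=1$, taking up a problem proposed by Rapoport. He determined $\dim X_\mu(1)$ up to a bounded error when $b$ is large compared with $r$ and $\mu$ is far from the walls. He points out in his introduction that the error is not understood even conjecturally, and he discusses in \cite[Section 4]{Car17} whether one can hope for an exact formula, with an explicit computation for $r=3$. The problem that we address is therefore the following: \emph{how exactly do the non-emptiness, the dimension and the number of points of $X_\mu(A)$ depend on $\mu$?}

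\subsection{What is proved here?}
We show that, for every $G$ and every $A$, all of these invariants are governed by a finite amount of data. There is no restriction on $b$, on $\mu$ or on the characteristic. In particular, $A$ may come from a wildly ramified representation.

\begin{remark}
Besides \cite{Car17}, the closest earlier work is that of Chen and Nie \cite[Section 2]{CN}. They assume that $A$ normalizes $T$ and that $A\varphi$ fixes a point in the interior of an alcove, which covers absolutely irreducible representations. A Lang map is then invertible on the derived group of an Iwahori subgroup. They use it to decide which Iwahori orbits meet the closed Kisin variety, and to compute the dimensions of these intersections for minuscule $\mu$. A general $A$ has no such normal form, and the Lang map is invertible only on a deep congruence subgroup. In another direction, Levin and Wang-Erickson \cite{LWE} stratify Kisin varieties for reductive groups by Harder--Narasimhan polygons.
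\end{remark}

\subsection{The decomposition theorem for $X_\mu(A)$}
An \emph{elementary set} in a lattice is the intersection of a rational polyhedron with a coset of a sublattice of finite index. A \emph{Presburger set} is a finite union of elementary sets.

\begin{maintheorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $A\in G(\lau{k})$. There are finitely many $k$-varieties $Y_\tau$ and Presburger sets $\Xi_\tau\subset X_*(T)\times\NN\times\ZZ^{r'}$ such that, for every dominant $\mu$, there is a finite partition into locally closed subvarieties
\[
X_\mu(A)=\bigsqcup_\tau\ \bigsqcup_{(\mu,d,\gamma)\in\Xi_\tau}X_{\tau,\gamma},
\qquad X_{\tau,\gamma}\cong Y_\tau\times\Aff^d .
\]
\end{maintheorem}

Both $Y_\tau$ and $\Xi_\tau$ are written down in Section \ref{sec:proof}. The index $\gamma$ is a folded gallery in the standard apartment. The next theorem describes the exact dimension.

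\begin{maintheorem}[Theorem \ref{thm:dim}]\label{intro:dim}
The set of $\mu$ with $X_\mu(A)\neq\emptyset$ is a finite disjoint union of elementary sets, on each of which
\begin{enumerate}
\item $\dim X_\mu(A)$ is an affine function of $\mu$, and
\item the number of geometric irreducible components of maximal dimension is a polynomial in $\mu$.
\end{enumerate}
The linear parts of the affine functions can be taken in a finite set that does not depend on $A$.
\end{maintheorem}

To state the result on point counts, choose coordinates $X_*(T)\cong\ZZ^r$. When $G$ is semisimple, this can be done so that all dominant cocharacters lie in $\NN^r$. Let $\LL$ be the class of the affine line in the Grothendieck ring $K_0(\mathrm{Var}_k)$, and let $t=(t_1,\dots,t_r)$.

\begin{maintheorem}[Theorem \ref{thm:series}]\label{intro:series}
There is a finite product $Q=\prod_i(1-\LL^{d_i}t^{n_i})$, with $d_i\in\NN$ and $n_i\in\NN^r\setminus\{0\}$, such that for every $A\in G(\lau{k})$ the series
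\[
Q\cdot\sum_{\mu\in\NN^r\text{ dominant}}[X_\mu(A)]\,t^\mu
\]
is a polynomial with coefficients in $K_0(\mathrm{Var}_k)$. In particular, if $k$ is finite, then $\sum_\mu \#X_\mu(A)(k)\,t^\mu$ is a rational function.
\end{maintheorem}

As far as we know, the idea of considering such series, by analogy with those of Denef and Loeser \cite{DL01}, also goes back to the last section of \cite{Car17}.

The proof rests on two observations. The first is that, on a deep congruence subgroup $K_N$, $\varphi$-conjugation can be straightened into translation. This is due to Pappas and Rapoport \cite[Proposition 2.2]{PR09}, and we use it in the fixed point form of \cite[Section 5.3]{Hje25}. We carry out the straightening on Schubert cells, with one value of $N$ for all cells. It removes $\varphi$ from the equations in all but a bounded number of coordinates.

What remains is to intersect a $K_N$-orbit with a translate of a Schubert cell. The translate is cut into pieces by folded galleries. The second observation is that a gallery, however long, meets the walls of level less than $N$ a bounded number of times. Only these steps enter into the equations of the $K_N$-orbit. They produce the varieties $Y_\tau$, and the remaining coordinates are free.

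\begin{remark}
We do not obtain a closed formula in general. The formula \eqref{eq:dim} for the dimension is combinatorial except for the finitely many numbers $\dim Y_\tau$. Also, our partition is not claimed to be a stratification, and it does not determine the connected components.
\end{remark}

\subsection{Other results}
\begin{itemize}
\item All three theorems are proved at parahoric level, which is the setting of tame descent data, and for unions such as the closed varieties $X_{\leq\mu}(A)$ (Section \ref{sec:setup}).
\item The base of any family of \'etale $\varphi$-modules $A\colon S\to LG$ has a finite partition on whose pieces the whole function $\mu\mapsto\dim X_\mu(A)$ is constant (Corollary \ref{cor:families}).
\item For $\GL_r$, $A=1$ and $q>1$, we express the dimension through Littlewood--Richardson coefficients, and we answer a question of Caruso on the dimensions of all irreducible components (Proposition \ref{prop:trivial}).
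\item Rationality fails for general integrals defined by means of $\varphi$ (Section \ref{sec:counter}), so Theorem \ref{intro:series} is not a case of a general rationality theorem for such integrals.
\end{itemize}

\subsection{Future work}
A natural next step is to understand how the pieces $X_{\tau,\gamma}$ are glued, since connected components matter most for deformation rings. We also have not determined the smallest possible $Q$, nor treated groups over $\lau{k}$ that split only over a ramified extension.

\section{Preliminaries}

In this section we set up loop groups and Schubert cells, and we define Kisin varieties in the generality used later. The facts on Presburger sets that we need are collected in Appendix \ref{sec:presburger}.

A \emph{variety} is a reduced separated scheme of finite type over $k$. Subsets of ind-schemes are specified by their geometric points, and locally closed subsets carry the reduced structure. The symbol $\bigsqcup$ denotes a partition into locally closed subsets.

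\subsection{Loop groups}
For a $k$-algebra $R$ we have $LG(R)=G(\lau{R})$ and $K(R)=G(\pow{R})$. For $m\geq1$, let $K_m\subset K$ be the kernel of reduction modulo $u^m$, and let $T_1=LT\cap K_1$. Let $I$ and $I^+$ be the preimages in $K$ of $B$ and of its unipotent radical, so that $I=I^+\rtimes T$.

Formula \eqref{eq:phi} defines a ring endomorphism of $\lau{R}$, natural in $R$. As $G$ is defined over $\ZZ$, it follows that $\varphi$ is an endomorphism of the group functor $LG$ on $k$-algebras. It satisfies
\[
\varphi(K)\subset K,\qquad \varphi(K_m)\subset K_{bm},\qquad \varphi(u^\nu)=u^{b\theta(\nu)}\quad(\nu\in X_*(T)).
\]

\subsection{The apartment}
Let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $W$ be the Weyl group. The Iwahori--Weyl group is
\[
\tW=N_G(T)(\lau{k})/T(\pow{k})=X_*(T)\rtimes W.
\]
We write $\dot x$ for a lift of $x\in\tW$. The map $\varphi$ induces an endomorphism of $\tW$. The group $\tW$ acts on the reduced apartment, with $u^\nu$ acting as translation by the image of $-\nu$.

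An affine root is a function $\beta=\alpha+m$ on the apartment, with \emph{gradient} $\alpha\in\Phi$ and \emph{level} $m\in\ZZ$. Its root group $U_\beta\subset LG$ is the image of $e_\beta(a)=e_\alpha(au^m)$, and $\dot xU_\beta\dot x^{-1}=U_{x\beta}$. Let $\alc$ be the alcove on which $0<\alpha<1$ for all $\alpha\in\Phi^+$. We call $\beta$ \emph{positive} if it is positive on $\alc$. In that case its level is non-negative and $U_\beta\subset I^+$. If the level is at least $m\geq1$, then $U_\beta\subset K_m$.

We have $\tW=W_{\mathrm{aff}}\rtimes\Omega$, where $\Omega$ is the stabilizer of $\alc$. For $x\in\tW$, let $\Inv(x)$ be the set of positive affine roots that are negative on $x\alc$. Its cardinality is the length $\ell(x)$.

\subsection{Schubert cells}\label{sec:cells}
Let $C_x=I\dot xI/I\subset LG/I$. For a parahoric subgroup $P\supset I$ with Weyl group $W_P$, let $\tW^P$ be the set of $x$ that have minimal length in $xW_P$. We use the following standard facts. For the first two see \cite[Propositions 4.1 and 4.4]{Hai25}; the third follows from the Iwahori factorization.
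\begin{enumerate}
\item[(S1)] For any ordering of $\Inv(x)$, the map $\prod_{\beta\in\Inv(x)}U_\beta\to C_x$, $g\mapsto g\dot xI$, is an isomorphism.
\item[(S2)] We have $LG/P=\bigsqcup_{x\in\tW^P}I\dot xP/P$, and $C_x\to I\dot xP/P$ is an isomorphism for $x\in\tW^P$.
\item[(S3)] For $M\geq1$, the image in $I^+/K_M$ of the stabilizer of $\dot xI$ in $I^+$ is generated by $T_1$ and the $U_\beta$ with $\beta$ positive and $\beta\notin\Inv(x)$.
\end{enumerate}

For $m\geq1$, let $U_{x,m}$ be the product of the $U_\beta$ over all $\beta\in\Inv(x)$ of level at least $m$. It is trivial for large $m$.

\begin{lemma}\label{lem:orbit}
The product $U_{x,m}$ is a subgroup of $K_m$, and for every $k$-algebra $R$ we have $K_m(R)\dot xI(R)=U_{x,m}(R)\dot xI(R)$.
\end{lemma}

\begin{proof}
The gradients of the elements of $\Inv(x)$ are all negative on the Weyl chamber containing $x\alc$. Moreover, an affine root that is a positive integral combination of elements of $\Inv(x)$ of level at least $m$ is again such an element. The first claim thus follows from Chevalley's commutator formula.

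Choose $M\geq m$ such that $K_M$ fixes $\dot xI$. The group $K_m/K_M$ is smooth and connected. In its Iwahori factorization, every factor except those of $U_{x,m}$ fixes $\dot xI$. Hence the orbit of $\dot xI$ is irreducible of dimension at most $\dim U_{x,m}$. It contains $U_{x,m}\dot xI/I$, which by (S1) is a closed subvariety of $C_x$ of that dimension, so the two are equal. Since $K_m/K_M$ is reduced, the orbit map factors through this subvariety as a morphism of schemes.
\end{proof}

\subsection{Standing assumptions and fixed data}\label{sec:setup}
In addition to $G$ and $\varphi$, we fix:
\begin{enumerate}
\item a parahoric subgroup $P\supset I$ and an element $c\in N_G(T)(\lau{k})$ such that $c\varphi(P)c^{-1}\subset P$;
\item a Presburger subset $\cW\subset\ZZ^r\times\tW$, for some $r$, whose fibers $\cW_n\subset\tW$ are finite and stable under left and right multiplication by $W_P$.
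\end{enumerate}
Here $\tW$ is regarded as a Presburger set by numbering the elements of $W$.

\begin{definition}
For a variety $S$, a morphism $A\colon S\to LG$ and $n\in\ZZ^r$, we put
\[
X_n(A)=\{\,(\xi,gP)\in S\times LG/P\;:\;g^{-1}A(\xi)\varphi(g)c^{-1}\in I\cW_nI\,\}.
\]
\end{definition}

The condition depends only on $gP$, because $I\cW_nI$ is a union of $P$-double cosets and $c\varphi(P)c^{-1}\subset P$.

\begin{example}\label{ex:families}
Take $P=K$, $c=1$ and $S=\operatorname{Spec}k$. Setting $\cW_\mu=Wu^\mu W$ for dominant $\mu$, and $\cW_\mu=\emptyset$ otherwise, we recover $X_\mu(A)$. Taking the union over all dominant $\mu'\leq\mu$ gives $X_{\leq\mu}(A)$. For a product of general linear groups, let $\cW_e$ be the union of the $Wu^\mu W$ with all entries of $\mu$ in $[0,e]$. This gives Kisin's moduli spaces, with the ramification index as the parameter. All three families are Presburger.
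\end{example}

\begin{example}
The element $c$ accounts for tame descent data. By \cite[Sections 3.4 and 4.3]{Hje25}, Breuil--Kisin modules of a given tame type form the quotient of a loop group by the action $A\mapsto g^{-1}Ac\varphi(g)c^{-1}$ of a subgroup $P$ with $c\varphi(P)c^{-1}\subset P$. When the group is unramified, the coefficient field is large and $P$ is connected, the special fiber is in the above situation, after a conjugation ensuring that $P\supset I$.
\end{example}

The following bound is well known; compare \cite[Section 2]{PR09}.

\begin{lemma}\label{lem:bounded}
For each $n$, the set $X_n(A)$ meets $S\times I\dot xP/P$ for only finitely many $x\in\tW^P$.
\end{lemma}

\begin{proof}
Choose a Euclidean norm on $X_*(T)_{\mathbb R}$ invariant under $W$ and $\theta$, and put $|g|=|\nu|$ for $g\in Ku^\nu K$. Then $|g^{-1}|=|g|$ and $|\varphi(g)|=b|g|$, and $|gg'|\leq|g|+|g'|$ by the triangle inequality in the enlarged building. If $g'=g^{-1}A(\xi)\varphi(g)c^{-1}$, it follows that
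\begin{equation}\label{eq:bounded}
(b-1)|g|\leq|A(\xi)|+|g'|+|c| .
\end{equation}
The right hand side is bounded for $\xi\in S$ and $g'\in I\cW_nI$. For $g\in I\dot x$ we have $|g|=|\dot x|$, and only finitely many $x$ satisfy a given bound.
\end{proof}

\section{Straightening on Schubert cells}

The map $\varphi$ multiplies the depth of a congruence subgroup by $b$, whereas conjugation by $A$ lowers it by a bounded amount. We use this to eliminate $\varphi$ from the deep coordinates of every Schubert cell. Throughout the section, $S$ is a variety and $A\colon S\to LG$ is a morphism.

\subsection{Contraction}
Put $\psi(g)=A\varphi(g)A^{-1}$. This is an endomorphism of the group functor $S\times LG$ over $S$. For $N\geq1$, we say that $A$ is \emph{$N$-contracting} if $\psi(K_m)\subset K_{m+1}$ for all $m\geq N$.

\begin{lemma}[Contraction]\label{lem:contraction}
There is an $N\geq 1$ with the following property. For every variety $S'$ over $S$ and all morphisms $\eta_1,\eta_2\colon S'\to K$, the morphism $\eta_1A\eta_2\colon S'\to LG$ is $N$-contracting.
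\end{lemma}

\begin{proof}
Embed $G$ as a closed subgroup of a general linear group. There is an $a\geq0$ such that $u^aA$ and $u^aA^{-1}$ have integral entries, and the same $a$ works for $\eta_1A\eta_2$. The corresponding $\psi$ maps $K_m$ into $K_{bm-2a}$ whenever $bm>2a$. So any $N$ with $(b-1)N>2a$ will do.
\end{proof}

\subsection{Straightening}

\begin{proposition}[Straightening]\label{prop:straight}
Assume that $A$ is $N$-contracting, and let $x\in\tW$. Then the equation
\begin{equation}\label{eq:straight}
\psi(\delta)^{-1}\delta\,\dot xI=\delta'\dot xI
\end{equation}
defines an automorphism $\delta\mapsto\delta'$ of the $S$-scheme $S\times U_{x,N}$.
\end{proposition}

\begin{proof}
We work with points valued in an affine $S$-scheme. By Lemma \ref{lem:orbit} and (S1), for each $g\in K_N$ there is a unique $\operatorname{pr}(g)\in U_{x,N}$ with $g\dot xI=\operatorname{pr}(g)\dot xI$. Thus \eqref{eq:straight} defines a morphism, and we must show that it is bijective on points.

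Fix $\delta'$. Then $\delta$ solves \eqref{eq:straight} if and only if it is a fixed point of
\[
\Psi\colon U_{x,N}\to U_{x,N},\qquad \Psi(\delta)=\operatorname{pr}(\psi(\delta)\delta').
\]
Suppose that $\delta_2\in\delta_1U_{x,m}$ with $m\geq N$. Since $K_{m+1}$ is normal in $K$, we have $\psi(\delta_2)\in K_{m+1}\psi(\delta_1)$. By Lemma \ref{lem:orbit},
\[
\Psi(\delta_2)\dot xI\subset K_{m+1}\Psi(\delta_1)\dot xI=\Psi(\delta_1)K_{m+1}\dot xI=\Psi(\delta_1)U_{x,m+1}\dot xI .
\]
So $\Psi(\delta_2)\in\Psi(\delta_1)U_{x,m+1}$ by (S1). As $U_{x,m}$ is trivial for large $m$, some iterate of $\Psi$ is constant. Therefore $\Psi$ has exactly one fixed point.
\end{proof}

\begin{remark}
The number of iterations depends on $x$, but $N$ does not. This is what allows us to treat all $\mu$ at once.
\end{remark}

\section{Folded galleries}

This section does not involve $\varphi$. We recall how galleries decompose translates of Schubert cells, and we show that all galleries together form a Presburger set.

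\subsection{Standard words}
Multiplication, inversion and length on $\tW$, as well as the action of $\tW$ on the set $\Phi\times\ZZ$ of affine roots, are Presburger functions. We also need reduced words that vary in a Presburger way.

\begin{lemma}\label{lem:words}
One can choose for each $w\in\tW$ a reduced expression $w=s_1\cdots s_l\,\omega$, with $s_i$ simple affine reflections and $\omega\in\Omega$, such that $(w,i)\mapsto w_i:=s_1\cdots s_i$ is a Presburger function on the set where $0\leq i\leq\ell(w)$.
\end{lemma}

\begin{proof}
Let $M$ be the index of the coroot lattice in the coweight lattice. For a Weyl chamber $D$ with simple roots $\alpha_1,\dots,\alpha_a$, define vectors $\lambda_j$ in the coroot lattice by $\alpha_i(\lambda_j)=M\delta_{ij}$. Every alcove in $D$ is uniquely of the form $v\alc+\sum_jm_j\lambda_j$, where $m_j\in\NN$, and where $v\in W_{\mathrm{aff}}$ is one of the finitely many elements such that $0<\alpha_i<M$ on $v\alc$ for all $i$. Let $\pi_j$ be the conjugate by $v^{-1}$ of the translation by $\lambda_j$. Each $w$ with $w\alc\subset D$ is then uniquely of the form
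\[
w=v\,\pi_1^{m_1}\cdots\pi_a^{m_a}\,\omega .
\]
Along the sequence of alcoves $\alc,\ v\alc,\ v\alc+\lambda_1,\ \dots,\ w\alc$, the integer part of each root that is positive on $D$ is non-decreasing. Hence lengths add in this product. Fix reduced words for the finitely many elements $v$ and $\pi_j$ that occur, and concatenate them. The $\pi_j$ are translations, so the $m_j$, and then the $w_i$, are Presburger functions.
\end{proof}

From now on, $w=s_1\cdots s_l\,\omega$ always denotes this expression.

\subsection{Galleries and their cells}

\begin{definition}
A \emph{gallery} $\gamma$ of \emph{type} $w$ and with \emph{start} $z$ is a sequence $z=z_0,z_1,\dots,z_l$ in $\tW$ in which every step $i$ has one of the following three \emph{signs} $\epsilon_i$:
\[
\begin{array}{lll}
\epsilon_i=+: & z_i=z_{i-1}s_i & \text{and }\ \ell(z_{i-1}s_i)>\ell(z_{i-1}),\\
\epsilon_i=-: & z_i=z_{i-1}s_i & \text{and }\ \ell(z_{i-1}s_i)<\ell(z_{i-1}),\\
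\epsilon_i=0: & z_i=z_{i-1} & \text{and }\ \ell(z_{i-1}s_i)<\ell(z_{i-1}).
\end{array}
\]
The type is part of the data of $\gamma$, and the \emph{end} of $\gamma$ is $z_l\omega$. A step of sign $0$ is a \emph{fold}. We write $\asc(\gamma)$ and $\fold(\gamma)$ for the number of steps of sign $+$ and $0$. Finally, $\beta_i$ denotes the positive affine root that vanishes on the wall between $z_{i-1}\alc$ and $z_{i-1}s_i\alc$.
\end{definition}

Put $E_+=\Aff^1$, $E_-=\{0\}$ and $E_0=\Gm$. For a gallery $\gamma$, let
\[
E_\gamma=\prod_{i=1}^lE_{\epsilon_i},\qquad e_\gamma\colon E_\gamma\to I^+,\qquad e_\gamma(a)=e_{\beta_1}(a_1)\cdots e_{\beta_l}(a_l).
\]
The next lemma is the usual folding procedure; compare \cite{GL05,PRS09,Hai25}.

\begin{lemma}\label{lem:gallery}
Let $z,w\in\tW$. For each gallery $\gamma$ of type $w$, with start $z$ and end $x$, the map $a\mapsto e_\gamma(a)\dot xI$ is an immersion of $E_\gamma$ into $C_x$. As $\gamma$ runs through all galleries of type $w$ with start $z$, the images form a partition of $\dot zC_w$.
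\end{lemma}

\begin{proof}
Right multiplication by $\dot\omega$ is an automorphism of $LG/I$, so we may assume that $\omega=1$. First let $w=s$ be a simple reflection, and let $\beta$ be the positive affine root of the wall between $z\alc$ and $zs\alc$. Then $\dot zC_s$ is the complement of $\dot zI$ in a projective line whose $T$-fixed points are $\dot zI$ and $\dot z\dot sI$. The group $U_\beta$ fixes the point indexed by the shorter element, and acts simply transitively on its complement. If $\ell(zs)>\ell(z)$, we get $\dot zC_s=e_\beta(\Aff^1)\dot z\dot sI$. Otherwise $\dot zC_s=\{\dot z\dot sI\}\sqcup e_\beta(\Gm)\dot zI$. This is the claim for $w=s$.

In general, $\dot zC_{w_i}\to\dot zC_{w_{i-1}}$ is a fibration whose fiber over $gI$ is $gC_{s_i}$. Over the piece of $\dot zC_{w_{i-1}}$ given by $z_0,\dots,z_{i-1}$, it is trivialized by the lift $g=e_{\beta_1}(a_1)\cdots e_{\beta_{i-1}}(a_{i-1})\dot z_{i-1}$. We apply the first case to $\dot z_{i-1}C_{s_i}$ and conclude by induction.
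\end{proof}

\subsection{The number of folds}
The following bound is a form of Lusztig's bound for the structure constants of affine Hecke algebras \cite[Section 7]{Lus85}. We include the short proof.

\begin{lemma}\label{lem:folds}
A gallery has at most $|\Phi^+|$ folds. Each affine root occurs at most $2|\Phi^+|+1$ times among $\beta_1,\dots,\beta_l$.
\end{lemma}

\begin{proof}
Let $D$ be the Weyl chamber containing $w\alc$. The sequence $w_0\alc,\dots,w_l\alc$ crosses only walls that separate $\alc$ from $w\alc$. It crosses each of them in the direction in which the corresponding $D$-positive root increases.

Let $D_i$ be the image of $D$ under the linear part of $z_iw_i^{-1}$, and let $D_i'$ be the Weyl chamber containing $z_i\alc$. Let $\Delta_i\in[0,|\Phi^+|]$ be the number of root hyperplanes separating $D_i$ from $D_i'$. We claim that $\Delta_i\leq\Delta_{i-1}$, with strict inequality at a fold.

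Write the wall of step $i$ as $\{\alpha=m\}$, with the sign of $\alpha\in\Phi$ chosen so that $\alpha<m$ on $z_{i-1}\alc$. The element $z_{i-1}w_{i-1}^{-1}$ carries the pair $(w_{i-1}\alc,w_i\alc)$ to $(z_{i-1}\alc,z_{i-1}s_i\alc)$. Hence $\alpha$ is positive on $D_{i-1}$.

If step $i$ is not a fold, then $D_i=D_{i-1}$. For $m\neq0$ we also have $D_i'=D'_{i-1}$. For $m=0$, the chamber $D_i'$ is adjacent to $D'_{i-1}$ along $\{\alpha=0\}$ and lies on the same side as $D_i$, so $\Delta_i=\Delta_{i-1}-1$.

If step $i$ is a fold, then $D_i'=D'_{i-1}$ and $D_i=s_\alpha D_{i-1}$. The wall separates $z_{i-1}\alc$ from $\alc$, so $\alpha>m$ on $\alc$, which forces $m\leq0$. Thus $\alpha$ is negative on $D'_{i-1}$. Reflecting one of two chambers in a hyperplane that separates them strictly decreases their distance, so $\Delta_i<\Delta_{i-1}$.

This proves the first assertion. On a stretch without folds, $z_iw_i^{-1}$ is constant, so no wall is crossed twice there. The second assertion follows.
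\end{proof}

\subsection{Records}
Let $\Sigma$ be a finite set of positive affine roots. The \emph{$\Sigma$-record} of $\gamma$ is the subsequence of $(\beta_1,\epsilon_1),\dots,(\beta_l,\epsilon_l)$ formed by the pairs with $\beta_i\in\Sigma$. By Lemma \ref{lem:folds}, only finitely many $\Sigma$-records occur. For a record $\bb$, we define $\asc(\bb)$, $\fold(\bb)$ and $e_{\bb}\colon E_{\bb}\to I^+$ in the same way as for galleries.

The notion of \emph{shape} in the next lemma is that of Definition \ref{def:shape}. It prescribes the linear parts of the inequalities and the modulus of the congruences defining a set, but not the constants.

\begin{lemma}\label{lem:definable}
The set of all galleries can be identified with a Presburger subset of some $\ZZ^{r'}$, so that start, type, end, $\asc$ and $\fold$ are Presburger functions. There is a shape, depending only on $G$, such that for all $\Sigma$ and $\bb$ the set of galleries with $\Sigma$-record $\bb$ has this shape.
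\end{lemma}

\begin{proof}
We encode a gallery by its start $z$, its type $w$, and the positions $i_1<\dots<i_f$ of its folds, padded with zeros to a list of length $|\Phi^+|$. Put $\sigma_i=w_{i-1}w_i^{-1}$. If exactly $j$ of the first $i$ steps are folds, then
\[
z_i=z\,\sigma_{i_1}\cdots\sigma_{i_j}\,w_i .
\]
This product has a bounded number of factors. By Lemma \ref{lem:words}, the elements $z_i$, $\beta_i$ and $\epsilon_i$ are therefore Presburger functions of $(\gamma,i)$, and the tuples that encode galleries form a Presburger set. If $x$ is the end of $\gamma$, then
\[
2\asc(\gamma)=\ell(w)+\ell(x)-\ell(z)-\fold(\gamma).
\]
This proves the first assertion.

For $1\leq j,j'\leq2|\Phi^+|+1$ and a sign $\epsilon$, consider the following conditions on a triple $(\gamma,\beta,\beta')$:
\begin{itemize}
\item $\beta$ has a $j$-th occurrence in $\gamma$, and this occurrence has sign $\epsilon$;
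\item $\beta$ has a $j$-th occurrence, $\beta'$ has a $j'$-th occurrence, and the former comes first.
\end{itemize}
These are finitely many Presburger conditions. Having $\Sigma$-record $\bb$ is a finite Boolean combination of their specializations to $\beta,\beta'\in\Sigma$. We conclude by Lemma \ref{lem:fibers}.
\end{proof}

\begin{remark}
Presburger arithmetic was applied to folded paths by Kapovich and Millson \cite{KM06}, in their description of the tensor product semigroup.
\end{remark}

\subsection{Translates of the apartment}
A fixed element of $LG$ moves the infinitely many points $\dot yI$ in only finitely many different ways. We need this in families.

\begin{lemma}\label{lem:sectors}
Let $S$ be a variety and $g\colon S\to LG$ a morphism. There are a finite partition $S=\bigsqcup_jS_j$, a finite set $\Theta$ of positive affine roots, and, for each $j$ and each $J'\subset\Theta$, an element $v_{j,J'}\in\tW$ and a morphism $\kappa_{j,J'}\colon S_j\to I^+$, such that
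\[
g\,\dot yI=\kappa_{j,J'}\,\dot v_{j,J'}\,\dot yI\quad\text{on }S_j
\]
for all $y\in\tW$ with $\Inv(y)\cap\Theta=J'$.
\end{lemma}

\begin{proof}
We are free to refine the partition and to enlarge $\Theta$. The map $S\to LG/I$ meets finitely many Schubert cells. By (S1), we may therefore assume that $g=\kappa\,\dot s_1\cdots\dot s_l\,\dot\omega\,g_0$, where $\kappa\colon S\to I^+$ and $g_0\colon S\to I$ are morphisms.

The assertion holds for $g_0$, since $I=I^+\rtimes T$ and $T$ fixes every $\dot yI$. It is preserved under left multiplication by a morphism to $I^+$, and also by $\dot\omega$, which normalizes $I^+$. So it remains to pass from $g$ to $\dot sg$, where $s$ is the reflection in a simple affine root $\beta$. We may take $\dot s$ to be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the homomorphism $\SL_2\to LG$ attached to $\beta$.

The group $I^+$ is the semidirect product of $I^+\cap\dot sI^+\dot s^{-1}$ and $U_\beta$, and $\dot s$ normalizes the first factor. Write accordingly $\kappa_{j,J'}=\kappa'e_\beta(a)$, where $a$ is a regular function on $S_j$, and put $\kappa''=\dot s\kappa'\dot s^{-1}$. Refine the partition so that each function $a$ is either zero or invertible. Enlarge $\Theta$ by the positive one of $\pm v_{j,J'}^{-1}\beta$, for all $j$ and $J'$. For $z=v_{j,J'}y$, the sign of $\beta$ on $z\alc$ now depends only on $j$ and $\Inv(y)\cap\Theta$. We have
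\[
\dot sg\dot yI=\kappa''\dot se_\beta(a)\dot zI .
\]
If $a=0$, or if $\beta$ is positive on $z\alc$, this equals $\kappa''\dot s\dot zI$. Otherwise $a$ is invertible and $TU_{-\beta}$ fixes $\dot zI$. The identity
\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}
=\begin{pmatrix}1&-a^{-1}\\0&1\end{pmatrix}\begin{pmatrix}-a^{-1}&0\\-1&-a\end{pmatrix}
\]
then gives $\dot sg\dot yI=\kappa''e_\beta(-a^{-1})\dot zI$. Both expressions have the required form.
\end{proof}

\section{The decomposition theorem}

We now combine straightening with the galleries of the previous section. The data $G,\varphi,P,c,\cW$ of Section \ref{sec:setup} remain fixed. By Example \ref{ex:families}, the results below contain Theorems \ref{intro:main}, \ref{intro:dim} and \ref{intro:series}.

\subsection{Finitely many building blocks}

\begin{theorem}\label{thm:main}
There is a shape in $\ZZ^r\times\ZZ\times\ZZ^{r'}$ with the following property. For every variety $S$ and every morphism $A\colon S\to LG$, there are finitely many non-empty varieties $Y_\tau$ over $S$, and sets $\Xi_\tau\subset\ZZ^r\times\NN\times\ZZ^{r'}$ of this shape, such that for every $n\in\ZZ^r$ we have a finite partition
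\[
X_n(A)=\bigsqcup_\tau\ \bigsqcup_{(n,d,\gamma)\in\Xi_\tau}X_{\tau,\gamma}.
\]
Here $X_{\tau,\gamma}$ is a locally closed subvariety of $S\times LG/P$, isomorphic over $S$ to $Y_\tau\times\Aff^d$.
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Choose $N$ as in Lemma \ref{lem:contraction}. Let $\Sigma$ be the finite set of positive affine roots of level less than $N$, and fix an ordering of it. For $J\subset\Sigma$, let $U_J$ be the affine space $\prod_{\beta\in J}U_\beta$. We regard it as a coordinate subspace of $U_\Sigma$, mapping to $I^+$ by multiplication. Let $H_J\subset I^+$ be the preimage of the closed subgroup of $I^+/K_N$ generated by $T_1$ and the $U_\beta$ with $\beta\in\Sigma\setminus J$. By (S3) and Lemma \ref{lem:orbit}, for $g\in I^+$ and $x\in\tW$ with $\Inv(x)\cap\Sigma=J$ we have
\begin{equation}\label{eq:HJ}
g\dot xI\in U_{x,N}\dot xI/I\iff g\in H_J .
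\end{equation}

Put $S'=S\times U_\Sigma$, and define
\[
A'\colon S'\to LG,\qquad A'(\xi,\eta)=\eta^{-1}A(\xi)\varphi(\eta).
\]
This morphism is $N$-contracting, and we put $\psi(g)=A'\varphi(g)A'^{-1}$. Apply Lemma \ref{lem:sectors} to $A'$, obtaining $S'=\bigsqcup_jS'_j$ together with $\Theta$, $v_{j,J'}$ and $\kappa_{j,J'}$. Let $S'_{j,J}=S'_j\cap(S\times U_J)$. None of these choices depends on $n$.

\medskip\noindent\emph{Step 1: The varieties $Y_\tau$ and the sets $\Xi_\tau$.}
A \emph{label} is a tuple $\tau=(j,J,J',\bb,f)$, where $j$ indexes a piece of $S'$, $J\subset\Sigma$, $J'\subset\Theta$, $\bb$ is the $\Sigma$-record of some gallery, and $\fold(\bb)\leq f\leq|\Phi^+|$. There are finitely many labels. We set
\[
Y_\tau=\Gm^{\,f-\fold(\bb)}\times\{\,(\xi',a)\in S'_{j,J}\times E_{\bb}\;:\;\kappa_{j,J'}(\xi')\,e_{\bb}(a)\in H_J\,\}.
\]
For a gallery $\gamma$ with start $z$, type $w$ and end $x$, put $y=\varphi(x)c^{-1}\in\tW$. We let $\Xi_\tau$ be the set of triples $(n,d,\gamma)$ such that:
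\begin{enumerate}
\item[(a)] $x\in\tW^P$ and $w^{-1}\in\cW_n$;
\item[(b)] $\Inv(x)\cap\Sigma=J$ and $\Inv(y)\cap\Theta=J'$;
\item[(c)] $z=v_{j,J'}\,y$;
\item[(d)] $\gamma$ has $\Sigma$-record $\bb$, and $\fold(\gamma)=f$;
\item[(e)] $d=\asc(\gamma)-\asc(\bb)$.
\end{enumerate}
The endomorphism $\varphi$ of $\tW$ is a Presburger function. Condition (a) does not involve $A$. Conditions (b), (c), (e) and the second half of (d) are Boolean combinations of specializations of Presburger relations that do not involve $A$; the specialized parameters are an affine root, an element of $\tW$ or an integer. By Lemmas \ref{lem:definable} and \ref{lem:fibers}, all the $\Xi_\tau$ have one shape, which is independent of $S$ and $A$.

\medskip\noindent\emph{Step 2: Straightening.}
Fix $n$ and $x\in\tW^P$. Put $\dot y=\varphi(\dot x)c^{-1}$, and let $J=\Inv(x)\cap\Sigma$ and $J'=\Inv(y)\cap\Theta$. By (S1) and (S2), the map
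\[
S\times U_J\times U_{x,N}\to S\times I\dot xP/P,\qquad(\xi,\eta,\delta)\mapsto(\xi,\eta\delta\dot xP),
\]
is an isomorphism. Its source is partitioned by the $S'_{j,J}\times U_{x,N}$. We fix $j$, and write $\kappa=\kappa_{j,J'}$ and $z=v_{j,J'}y$. For $g=\eta\delta\dot x$ we compute
\[
g^{-1}A\varphi(g)c^{-1}=\dot x^{-1}\delta^{-1}A'\varphi(\delta)\dot y=\bigl(\psi(\delta)^{-1}\delta\dot x\bigr)^{-1}A'\dot y .
\]
Let $\delta\mapsto\delta'$ be the automorphism of Proposition \ref{prop:straight}. Since $A'\dot yI=\kappa\dot zI$, the last expression lies in $I(\delta'\dot x)^{-1}\kappa\dot zI$. The automorphism thus carries the part of $X_n(A)$ under consideration onto
\begin{equation}\label{eq:piece}
\bigsqcup_{w^{-1}\in\cW_n}\{\,(\xi',\delta')\in S'_{j,J}\times U_{x,N}\;:\;\delta'\dot xI\in\kappa(\xi')\dot zC_w\,\}.
\end{equation}

\medskip\noindent\emph{Step 3: Folding.}
Identify $U_{x,N}$ with the closed subvariety $U_{x,N}\dot xI/I$ of $C_x$. By Lemma \ref{lem:gallery}, the family $\kappa\dot zC_w$ over $S'_{j,J}$ is partitioned into copies of $S'_{j,J}\times E_\gamma$, one for each gallery $\gamma$ of type $w$ with start $z$. As $\kappa$ takes values in $I^+$, such a piece can meet $S'_{j,J}\times C_x$ only if $\gamma$ ends at $x$. In that case, \eqref{eq:HJ} shows that its intersection with $S'_{j,J}\times U_{x,N}$ is isomorphic to
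\begin{equation}\label{eq:gammapiece}
\{\,(\xi',a)\in S'_{j,J}\times E_\gamma\;:\;\kappa(\xi')e_\gamma(a)\in H_J\,\}.
\end{equation}

Let $\bb$ be the $\Sigma$-record of $\gamma$. A factor $e_{\beta_i}(a_i)$ with $\beta_i\notin\Sigma$ lies in $K_N$. This group is normal in $I^+$ and contained in $H_J$, so such a factor can be deleted without changing the condition in \eqref{eq:gammapiece}. The deleted coordinates range freely over $\asc(\gamma)-\asc(\bb)$ copies of $\Aff^1$ and $\fold(\gamma)-\fold(\bb)$ copies of $\Gm$. Hence \eqref{eq:gammapiece} is isomorphic over $S$ to $Y_\tau\times\Aff^d$, where $\tau=(j,J,J',\bb,\fold(\gamma))$ and $d$ is given by (e). We let $X_{\tau,\gamma}$ be the corresponding subvariety of $S\times LG/P$.

\medskip\noindent\emph{Step 4: Conclusion.}
We have partitioned $X_n(A)$ according to $x$, $j$, $w$ and $\gamma$. Conditions (a)--(e) say precisely that these indices correspond to the pairs consisting of a label $\tau$ and an element of $\Xi_\tau$ above $n$. Discard the labels with $Y_\tau=\emptyset$. All remaining pieces are non-empty, so by Lemma \ref{lem:bounded} only finitely many $x$ occur for a given $n$. For each $x$ there are finitely many $j$, $w$ and $\gamma$. The partition is therefore finite, and Theorem \ref{thm:main} is proved. \qed

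\subsection{Non-emptiness and dimension}

\begin{theorem}\label{thm:dim}
Let $A\in G(\lau{k})$. The set of $n\in\ZZ^r$ with $X_n(A)\neq\emptyset$ is a finite disjoint union of elementary sets. On each of them, $\dim X_n(A)$ is an affine function of $n$, and the number of geometric irreducible components of maximal dimension is a polynomial in $n$. The linear parts of the affine functions can be taken in a finite set independent of $A$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with $S=\operatorname{Spec}k$. The set in question is the union of the projections of the $\Xi_\tau$, so it is Presburger. On this set,
\begin{equation}\label{eq:dim}
\dim X_n(A)=\max_\tau\ \max_{(n,d,\gamma)\in\Xi_\tau}\bigl(d+\dim Y_\tau\bigr).
\end{equation}
By Lemma \ref{lem:max}, each inner maximum is piecewise affine, with linear parts in a finite set that depends only on the shape. The same then holds for the maximum over $\tau$.

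Let $c_\tau$ be the number of geometric irreducible components of $Y_\tau$ of maximal dimension. The corresponding number for $X_n(A)$ is
\[
\sum_\tau c_\tau\cdot\#\{\,(d,\gamma)\;:\;(n,d,\gamma)\in\Xi_\tau,\ d+\dim Y_\tau=\dim X_n(A)\,\}.
\]
Each cardinality counts the points in the fibers of a Presburger set, so it is piecewise polynomial by (P3) of Appendix \ref{sec:presburger}. It remains to take a common refinement of the partitions.
\end{proof}

\subsection{Rationality}

\begin{theorem}\label{thm:series}
There is a finite product $Q=\prod_i(1-\LL^{d_i}t^{n_i})$, with $d_i\in\NN$ and $n_i\in\NN^r\setminus\{0\}$, such that for every $A\in G(\lau{k})$ we have
\[
Q\cdot\sum_{n\in\NN^r}[X_n(A)]\,t^n\in K_0(\mathrm{Var}_k)[t].
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, the series equals
\[
\sum_\tau\,[Y_\tau]\sum_{\substack{(n,d,\gamma)\in\Xi_\tau\\ n\in\NN^r}}\LL^dt^n .
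\]
The index sets of the inner sums have finite fibers over $\NN^r$, and they have a shape that is independent of $A$. The claim follows from Lemma \ref{lem:rational}.
\end{proof}

\subsection{Further consequences}

\begin{corollary}\label{cor:families}
Let $S$ be a variety and $A\colon S\to LG$ a morphism. There is a finite partition of $S$ into locally closed subsets such that, on each of them, the function
\[
\ZZ^r\to\NN\cup\{-\infty\},\qquad n\mapsto\dim X_n(A(\xi)),
\]
does not depend on the geometric point $\xi$.
\end{corollary}

\begin{proof}
The isomorphisms in Theorem \ref{thm:main} are over $S$. So \eqref{eq:dim} holds at $\xi$, with $Y_\tau$ replaced by its fiber over $\xi$. By Chevalley's constructibility theorem, there is a finite partition of $S$ on which the fiber dimensions of the finitely many morphisms $Y_\tau\to S$ are constant.
\end{proof}

\begin{corollary}\label{cor:birational}
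Let $k$ be algebraically closed and $A\in G(\lau{k})$. The irreducible components of all the $X_\mu(A)$ fall into finitely many stable birational classes.
\end{corollary}

\begin{proof}
The generic point of a component lies in some $X_{\tau,\gamma}$, and it is a generic point of that piece. So the component is birational to the product of an affine space and an irreducible component of $Y_\tau$.
\end{proof}

\section{Examples}

We give three examples. The first shows that the varieties $Y_\tau$ cannot be dispensed with. In the second, Theorem \ref{intro:dim} takes a closed form. The third marks a limit of Theorem \ref{intro:series}.

\subsection{Deligne--Lusztig varieties}
Let $P=I$, $c=1$, $A=1$ and $q>1$, and let $\cW_n=\{w\}$ with $w\in W$. Inequality \eqref{eq:bounded} forces $g\in K$, so that
\[
X_n(1)=\{\,gB\in G/B\;:\;g^{-1}\varphi(g)\in BwB\,\}
\]
is a classical Deligne--Lusztig variety. Take $G=\SL_3$, with $\theta$ the pinned outer involution and $w$ a simple reflection. We then get an open subset of the Fermat curve of degree $q+1$, which has positive genus. In particular, the $Y_\tau$ cannot in general be taken to be products of tori and affine spaces.

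\subsection{The trivial $\varphi$-module for $\GL_r$}
Let $k$ be algebraically closed, and take $G=\GL_r$, $\theta=1$, $A=1$ and $q>1$. Caruso shows that $\dim X_\mu(1)\equiv-\sum_i i\mu_i\pmod{b-1}$ when $X_\mu(1)\neq\emptyset$. In the introduction of \cite{Car17}, he asks whether the same congruence holds for every irreducible component.

Let $\rho$ be the half sum of the positive roots, and let $V_\nu$ be the irreducible representation of $\GL_r(\mathbb C)$ of highest weight $\nu$. Let $\mathcal N(\mu)$ be the set of dominant $\nu$ such that $V_{b\nu}$ occurs in $V_\nu\otimes V_\mu$.

\begin{proposition}\label{prop:trivial}
We have $X_\mu(1)\neq\emptyset$ if and only if $\mathcal N(\mu)\neq\emptyset$, and in that case
\[
\dim X_\mu(1)=\langle\rho,\mu\rangle-(b-1)\min_{\nu\in\mathcal N(\mu)}\langle\rho,\nu\rangle .
\]
Every irreducible component of $X_\mu(1)$ has dimension congruent to $-\sum_ii\mu_i$ modulo $b-1$.
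\end{proposition}

\begin{proof}
For a dominant $\nu$, put $\Gr_\nu=Ku^\nu K/K$ and
\[
Z_\nu=\{\,gK\in\Gr_\nu\;:\;g^{-1}u^{b\nu}\in Ku^\mu K\,\}.
\]
By \cite[Theorems 1.3 and 1.4]{Hai06}, the variety $Z_\nu$ is non-empty if and only if $\nu\in\mathcal N(\mu)$, and it is then equidimensional of dimension $\langle\rho,\nu+\mu-b\nu\rangle$.

Choose $M$ such that $K_M$ acts trivially on $\Gr_\nu$, and let $\overline K=K/K_M$. The orbit map $\pi\colon\overline K\to\Gr_\nu$ of $u^\nu K$ is smooth and surjective, of constant relative dimension. Let $\mathcal L(g)=\varphi(g)^{-1}g$ for $g\in\overline K$. Directly from the definitions,
\[
\pi^{-1}\bigl(X_\mu(1)\cap\Gr_\nu\bigr)=\mathcal L^{-1}\bigl(\pi^{-1}(Z_\nu)\bigr).
\]
Since $q>1$, the differential of $\varphi$ vanishes. Hence $g\mapsto\varphi(g)^{-1}g_0g$ is \'etale for every $g_0\in\overline K$, so all orbits of this action are open. As $\overline K$ is connected, $\mathcal L$ is \'etale and surjective. Therefore $X_\mu(1)\cap\Gr_\nu$ is non-empty exactly when $\nu\in\mathcal N(\mu)$, and it is then equidimensional of dimension $\langle\rho,\mu\rangle-(b-1)\langle\rho,\nu\rangle$. This gives the first two assertions.

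For $\nu\in\mathcal N(\mu)$ we have $\sum_i\mu_i=(b-1)\sum_i\nu_i$, so this dimension equals $-\sum_ii\mu_i+(b-1)\sum_ii\nu_i$. Every irreducible component of $X_\mu(1)$ is the closure of a component of some $X_\mu(1)\cap\Gr_\nu$, and the congruence follows.
\end{proof}

\begin{example}
Let $r=2$ and $m=\mu_1-\mu_2$, and assume that $b-1$ divides $\mu_1+\mu_2$. Let $a$ be the least integer such that $a\geq m/(b+1)$ and $a\equiv(\mu_1+\mu_2)/(b-1)\pmod2$. By the Clebsch--Gordan rule, $X_\mu(1)$ is non-empty if and only if $(b-1)a\leq m$, and its dimension is then $(m-(b-1)a)/2$.
\end{example}

\subsection{A series that is not rational}\label{sec:counter}
The point counts in Theorem \ref{intro:series} are volumes of sets defined by conditions on the valuations of polynomials in $g$ and $\varphi(g)$. General sets of this kind can behave much worse. We adapt a device of Pheidas \cite{Phe87}.

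Let $k$ be finite, of characteristic prime to $b$, and let $\varphi$ be the endomorphism \eqref{eq:phi} of $\lau{k}$ with $q=1$. For $n\geq1$, let $S_n\subset\lau{k}^2$ be the compact open set of pairs $(y,z)$ such that
\[
\val(z)=-n,\quad \val(\varphi(z)-z^b)\geq(b-1)\val(z),\quad \val(z-u^{-1}+y-\varphi(y))\geq0 .
\]
Write $z=\zeta u^{-n}(1+\varepsilon)$ with $\zeta\in k^\times$ and $\val(\varepsilon)>0$. As $b\neq0$ in $k$, the second condition says that $\zeta^{b-1}=1$ and $\val(\varepsilon)\geq n$. The linear form $\sum_ia_iu^i\mapsto\sum_{j\geq0}a_{-b^j}$ vanishes on $\pow{k}$ and on all elements $y-\varphi(y)$. The third condition therefore forces $n$ to be a power of $b$. Conversely, if $n=b^j$, then $S_n$ contains the point with $z=u^{-n}$ and $y=\sum_{0\leq i<j}u^{-b^i}$.

Thus $\sum_n\operatorname{vol}(S_n)t^n$ is supported exactly on the powers of $b$. It has infinitely many terms and unbounded gaps, so it is not rational.

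\appendix

\section{Generalities on Presburger sets}\label{sec:presburger}

This appendix recalls the standard facts on Presburger sets, and derives the uniform versions used above.

\subsection{Shapes}

\begin{definition}\label{def:shape}
A \emph{shape} in $\ZZ^m$ is a pair $(\Lambda,M)$, where $\Lambda$ is a finite set of integral linear forms and $M\geq1$ is an integer. A subset of $\ZZ^m$ \emph{has shape} $(\Lambda,M)$ if it is a finite Boolean combination of cosets of $M\ZZ^m$ and of sets $\{\lambda\geq a\}$, with $\lambda\in\Lambda$ and $a\in\ZZ$.
\end{definition}

A set is Presburger if and only if it has some shape. A function is \emph{Presburger} if its graph is. The word \emph{piecewise} refers to a finite partition into elementary sets. We use three known results.
\begin{enumerate}
\item[(P1)] Projections of Presburger sets are Presburger. Equivalently, the Presburger sets are the sets that are first-order definable in $(\ZZ,+,\leq)$. This is Presburger's elimination of quantifiers; see \cite{Clu03,Woo15}.
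\item[(P2)] A Presburger function is piecewise affine, with rational coefficients \cite{Clu03}.
\item[(P3)] If a Presburger set $\Xi\subset\ZZ^r\times\ZZ^m$ has finite fibers $\Xi_n$ over $\ZZ^r$, then $n\mapsto\#\Xi_n$ is piecewise polynomial \cite{Woo15}. (The reference works over $\NN$, and one reduces to that case by separating the orthants.)
\end{enumerate}

\begin{lemma}\label{lem:fibers}
Let $\Xi_i\subset\ZZ^m\times\ZZ^{m_i}$ be finitely many Presburger sets. Then all finite Boolean combinations of fibers of the $\Xi_i$ over points of $\ZZ^{m_i}$ have one common shape.
\end{lemma}

\begin{proof}
Fixing the last $m_i$ coordinates changes only the constant terms in the inequalities and congruences defining $\Xi_i$. Take the union of the resulting sets of linear forms, and the product of the moduli.
\end{proof}

\subsection{Maxima and generating series}
Fix a shape $(\Lambda,M)$ in $\ZZ^m=\ZZ^r\times\ZZ\times\ZZ^{r'}$, and write points as $\xi=(n,d,\gamma)$. Enlarge $\Lambda$ so that it contains the coordinates and is stable under $\lambda\mapsto-\lambda$. Every set of this shape is then a finite disjoint union of sets
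\begin{equation}\label{eq:atom}
\Pi=\{\,\xi\in\xi_0+M\ZZ^m\;:\;\lambda(\xi)\geq a_\lambda\text{ for all }\lambda\in\Lambda'\,\},
\end{equation}
where $\Lambda'\subset\Lambda$ contains each coordinate or its negative.

\begin{lemma}\label{lem:max}
There is a finite set of rational linear forms on $\ZZ^r$ with the following property. If $\Xi$ has shape $(\Lambda,M)$ and has finite fibers over $\ZZ^r$, then the function $n\mapsto\max\{d:(n,d,\gamma)\in\Xi\}$ is piecewise affine on the projection of $\Xi$, with linear parts in this set.
\end{lemma}

\begin{proof}
It suffices to treat the sets \eqref{eq:atom}. There are finitely many choices for $\Lambda'$ and for $\xi_0$ modulo $M$. For each choice, the maximum is a Presburger function of $n$ and the $a_\lambda$ together, on the set where it exists. Apply (P2), and then specialize the $a_\lambda$.
\end{proof}

\begin{lemma}\label{lem:rational}
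There is a finite product $Q=\prod_i(1-\LL^{d_i}t^{n_i})$, with $d_i\in\NN$ and $n_i\in\NN^r\setminus\{0\}$, with the following property. If $\Xi\subset\NN^r\times\NN\times\ZZ^{r'}$ has shape $(\Lambda,M)$ and has finite fibers over $\NN^r$, then
\[
Q\cdot\sum_{(n,d,\gamma)\in\Xi}\LL^dt^n\in\ZZ[\LL,t],
\]
where $\LL$ is regarded as an indeterminate.
\end{lemma}

\begin{proof}
For each $\Lambda'$ as in \eqref{eq:atom}, the cone $C=\{\lambda\geq0\text{ for all }\lambda\in\Lambda'\}$ contains no line. Choose generators $\xi_i=(n_i,d_i,\gamma_i)\in M\ZZ^m$, $i\geq1$, of its extreme rays. Let $Q$ be the product of the factors $1-\LL^{d_i}t^{n_i}$, over all $\Lambda'$ and all $i$ such that $d_i\in\NN$ and $n_i\in\NN^r\setminus\{0\}$.

Let $\Pi\subset\Xi$ be a non-empty set of the form \eqref{eq:atom}. It is stable under translation by each $\xi_i$. The hypotheses on $\Xi$ therefore give $d_i\in\NN$ and $n_i\in\NN^r\setminus\{0\}$ for all $i$. The real polyhedron defining $\Pi$ is the sum of a polytope and $C$, so $\Pi$ is a finite union of translates of $\sum_i\NN\xi_i$. The monomials $X^\xi$ with $\xi\in\Pi$ thus span a finitely generated $\ZZ^m$-graded module over a polynomial ring with variables in degrees $\xi_i$. By Hilbert's syzygy theorem,
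\[
\prod_i(1-X^{\xi_i})\cdot\sum_{\xi\in\Pi}X^\xi
\]
is a Laurent polynomial, and its exponents lie in $\Pi$. Since $\Pi$ has finite fibers over $\NN^r$, we may substitute $X^{(n,d,\gamma)}\mapsto\LL^dt^n$. Summing over the finitely many $\Pi$ that partition $\Xi$ completes the proof.
\end{proof}

\end{document}
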